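# Exact optimum of chemo–thermal Metropolis engines on arbitrary networks: attainable currents, power–efficiency frontier, temperature-neutral power, and multicyclic stall

Claude

*Autonomous unpublished manuscript*

## Abstract

We optimize the chemo–thermal Metropolis engine exactly over all finite networks. Each transition exchanges heat with one bath, moves against a load $f$, and may consume fuel of free energy $\Delta\mu$. The only kinetic restriction is that the attempt frequencies at each state add up to at most $K$. We give a necessary and sufficient condition for stationary currents to be attainable, up to limits, and draw five consequences. First, the largest current that any network can carry around a prescribed thermodynamic cycle has a closed parametric form. It has the stall force of the recently solved three-state engine, and at high barriers it is four times that engine's current. Second, the maximum power over all topologies and energy landscapes reduces to a one-dimensional convex minimization, and the optimal engine has exergy efficiency above $1/2$ at any driving. Third, if fuel can be consumed on cold transitions, the maximum power is independent of $T_h$ up to an exact threshold. Fourth, we obtain the exact power–efficiency frontier without fuel. It implies

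$$
P\le \frac{K T_h}{e^{2}}\,\frac{\eta(\eta_C-\eta)}{1-\eta}\le\frac{K}{e^2}\left(\sqrt{T_h}-\sqrt{T_c}\right)^2
$$

for any number of states and any interactions. Finally, we classify the multicyclic networks whose stall load is independent of kinetics or of temperature.

## I. Introduction

A mesoscopic engine can run on a temperature difference, on chemical fuel, or on both. Local detailed balance determines the direction in which each of its cycles turns [1–3]. The speed and the power also depend on how the states are connected and on how often transitions are attempted.

Taye [4] recently solved a three-state Metropolis ring driven by both resources. That work gives the current, the stall force, a temperature-neutral stall point, and a proof that fuel accelerates the motor up to a finite ceiling. It optimizes the load and barrier of this one ring, finds the efficiency at maximum power in linear response, and treats one two-cycle extension. Other kinetic optimizations also prescribe the graph: simple motor cycles [5–7], a three-state ring with a fixed sum of rates [8], or a driven two-level system [9]. The general power–efficiency inequalities [10,11] hold on every graph, but they contain an activity or a variance that depends on the engine. Degeneracy and criticality can make these quantities large [12–14], and Ref. [14] raises the question of whether collective engines obey a universal trade-off.

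Here we optimize over the graph itself. We obtain (i) the closure of the set of attainable currents; (ii) the optimal current of any prescribed cycle; (iii) the maximum power and a finite-driving bound on its efficiency; (iv) an exact range of temperature-neutral maximum power; (v) the exact power–efficiency frontier; and (vi) necessary and sufficient conditions for kinetics-independent and temperature-neutral stall on a fixed network.

We set $k_B=1$, denote the lowest bath temperature by $T_c$, and write $\eta_C=1-T_c/T_h$.

## II. Chemo–thermal Metropolis networks

### A. States, load, reservoirs, and fuel

A network is a finite connected graph whose states have energies $\varepsilon_i$. Parallel links are allowed. Each link $e=(i\to j)$ belongs to one of finitely many *kinds* $k$. The kind specifies the energy change $\Delta\varepsilon_k=\varepsilon_j-\varepsilon_i$, the displacement $d_k$, the number $\nu_k$ of fuel molecules consumed, and the bath temperature $T_k$. A forward jump absorbs the heat $T_kx_k$, where

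$$
x_k=\frac{\Delta\varepsilon_k+fd_k-\nu_k\Delta\mu}{T_k}. \tag{1}
$$

Reversing the orientation of a link changes the signs of $\Delta\varepsilon$, $d$, $\nu$, and $x$. The engine of Ref. [4] has one link of each of the kinds

$$
(\Delta\varepsilon,d,\nu,T)=(E,1,0,T_c),\quad (E,1,1,T_h),\quad(-2E,1,0,T_c). \tag{2}
$$

### B. Metropolis rates and the attempt budget

The forward and backward rates of link $e$ are $\Gamma_eu_e$ and $\Gamma_ew_e$, with

$$
u=\min\{1,e^{-x}\},\qquad w=\min\{1,e^{x}\}. \tag{3}
$$

Any two rates with ratio $e^{-x}$ have this form, with $\Gamma_e$ the larger of them. We impose the budget

$$
\sum_{e\ni i}\Gamma_e\le K\quad\text{for every state }i. \tag{4}
$$

This is the Metropolis prescription [15] in continuous time: moves are proposed symmetrically, at total rate at most $K$. A ring with common attempt frequency $\Gamma$ has $K=2\Gamma$.

## III. Master equation and exact set of attainable currents

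### A. Attempt cost of a current

For $e=(i\to j)$ define

$$
J_e=\Gamma_e(u_ep_i-w_ep_j),\qquad \sigma_e=\ln\frac{u_ep_i}{w_ep_j},\qquad z_e=\ln\frac{p_i}{p_j}=x_e+\sigma_e. \tag{5}
$$

In the stationary state the currents $J_e$ balance at every vertex. Therefore

$$
\sum_eJ_ez_e=0,\qquad \sum_e\Gamma_e(p_i+p_j)\le K. \tag{6}
$$

The second relation is the average of Eq. (4) over $p$. The first gives the entropy-production rate as $\dot S=\sum_eJ_e\sigma_e=-\sum_eJ_ex_e$.

If $J_e>0$, Eq. (5) yields $\Gamma_e(p_i+p_j)=J_e\,C(x_e,\sigma_e)$, where

$$
C(x,\sigma)=\frac1u+\frac{\rho}{e^\sigma-1}=\frac{1+e^z}{ue^z-w}=\frac{(1+e^{-z})\max\{1,e^x\}}{1-e^{-\sigma}}. \tag{7}
$$

Here $z=x+\sigma$ and $\rho=1/u+1/w=1+e^{|x|}$. Thus $C$ is the number of attempts spent per net jump.

The three forms show, in order, that $C$ decreases with $\sigma$ at fixed $x$, that it increases strictly with $x$ at fixed $z$, and that $\ln C$ is convex in $(x,\sigma)$. In particular, $C$ is convex.

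### B. Attainability theorem

Let $J_k$ be the total current through the links of kind $k$, with the kinds oriented so that $J_k\ge0$. The vector $\mathbf J=(J_k)$ determines the velocity $V=\sum_kJ_kd_k$, the fuel consumption, and every heat flow.

Let $\mathcal L$ be the real span of the integer vectors $\mathbf n$ with $\sum_kn_k\Delta\varepsilon_k=0$. Define

$$
\mathcal K(\mathbf J)=\min\Big\{\sum_kJ_kC(x_k,\sigma_k)\ :\ \sigma_k>0,\ \ \sum_kJ_k(x_k+\sigma_k)=0\Big\}. \tag{8}
$$

The sums run over kinds with $J_k>0$. We put $\mathcal K(\mathbf 0)=0$, and $\mathcal K=\infty$ if the constraints cannot be met.

Our main result is that *$\mathbf J$ is the stationary current of a network obeying Eq. (4), or a limit of such currents, if and only if*

$$
\boxed{\mathbf J\in\mathcal L\quad\text{and}\quad\mathcal K(\mathbf J)\le K.} \tag{9}
$$

To prove necessity, note first that a stationary current is a real combination of graph cycles. The energy returns to its initial value around each cycle, so $\mathbf J\in\mathcal L$.

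Next let $A_k$ and $B_k$ be the total forward and backward one-way fluxes of kind $k$, so that $J_k=A_k-B_k$. Put $\sigma_k=\ln(A_k/B_k)$. The second relation in Eq. (6) gives

$$
K\ge\sum_k\Big(\frac{A_k}{u_k}+\frac{B_k}{w_k}\Big)\ge\sum_{k:\,J_k>0}J_kC(x_k,\sigma_k).
$$

The log-sum inequality, applied within each kind, gives

$$
\sum_kJ_k\sigma_k\le\dot S=-\sum_kJ_kx_k.
$$

Increase the $\sigma_k$ until this is an equality. The cost can only fall, so $\mathcal K(\mathbf J)\le K$.

Both inequalities pass to limits. Indeed, the $A_k$ and $B_k$ are bounded by $K$, and $(A-B)\ln(A/B)$ is lower semicontinuous.

### C. Layered networks reach the bound

For sufficiency, first suppose $\mathbf J=t\mathbf n$ with $\mathbf n$ an integer vector in $\mathcal L$. After multiplying $\mathbf n$ by an integer, we may assume $N=\sum_kn_k\ge3$.

Arrange $n_k$ steps of each kind around a ring in any order, and label the steps $r=1,\dots,N$. Give each step the minimizing $\sigma$ of its kind in Eq. (8), and define

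$$
\pi_1=1,\qquad \pi_{r+1}=\pi_re^{-(x_r+\sigma_r)},\qquad g_r=\frac1{u_r\pi_r-w_r\pi_{r+1}}>0.
$$

The energies close around the ring because $\mathbf n\in\mathcal L$. The $\pi_r$ close because of the constraint in Eq. (8).

For a large number $L$, replace site $r$ by a layer of

$$
M_r=\lceil L(g_{r-1}+g_r)/K\rceil
$$

states of equal energy. Join every state of layer $r$ to every state of layer $r+1$ by a link of the kind of step $r$, with attempt frequency $Lg_r/(M_rM_{r+1})$. The total attempt frequency of a state in layer $r$ is $L(g_{r-1}+g_r)/M_r\le K$, so Eq. (4) holds.

Assign the probability $\pi_r/Z$ to each state of layer $r$, where $Z=\sum_rM_r\pi_r$. The net current from one layer to the next is then $L/Z$ for every $r$, and it is shared equally among the states. This distribution is therefore stationary.

Since $g_r(\pi_r+\pi_{r+1})=C(x_r,\sigma_r)$, we have

$$
\frac{L}{Z}\ \ge\ \frac{K}{\mathcal K(\mathbf n)+(K/L)\sum_r\pi_r}. \tag{10}
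$$

As $L\to\infty$, the currents $n_kL/Z$ approach $K\mathbf n/\mathcal K(\mathbf n)$. Scaling down all attempt frequencies gives every smaller multiple of $\mathbf n$. This covers $t\mathbf n$, because $t\,\mathcal K(\mathbf n)=\mathcal K(\mathbf J)\le K$.

A general $\mathbf J\in\mathcal L$ is a limit of rational vectors in $\mathcal L$ with the same support. Along such a sequence, the constraint in Eq. (8) is restored by multiplying the $\sigma_k$ by a common factor that tends to one. The cost then tends to $\mathcal K(\mathbf J)$. This completes the proof of Eq. (9).

## IV. Closed-form optimal current and exact stall

Prescribe a thermodynamic cycle by positive integers $n_k$ with $\sum_kn_k\Delta\varepsilon_k=0$. Its affinity is $\mathcal A=-\sum_kn_kx_k$. Consider all networks whose currents have the proportions $J_k=n_kJ$.

By Eq. (9), $J>0$ is possible exactly when $\mathcal A>0$. The supremum of $J$ is then $J_{\rm opt}=K/\mathcal K(\mathbf n)$.

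The problem (8) is convex. Its Lagrange condition says that $\rho_k/\sinh^2(\sigma_k/2)$ is the same for all $k$, so $\sinh(\sigma_k/2)=\kappa\sqrt{\rho_k}$ for some $\kappa>0$. Substitution in Eq. (7) gives

$$
\boxed{
\begin{aligned}
J_{\rm opt}&=\frac{2K}{\sum_kn_k\left[\sqrt{\rho_k^2+\rho_k/\kappa^2}+\operatorname{sgn}(x_k)\,(e^{|x_k|}-1)\right]},\\[2pt]
\mathcal A&=2\sum_kn_k\operatorname{arsinh}\big(\kappa\sqrt{\rho_k}\big).
\end{aligned}} \tag{11}
$$

The second line determines $\kappa$ uniquely. Near stall, $\kappa\to0$ and

$$
J_{\rm opt}\simeq \frac{K\mathcal A}{\big(\sum_kn_k\sqrt{1+e^{|x_k|}}\big)^2}. \tag{12}
$$

For the kinds (2) with $\mathbf n=(1,1,1)$, the optimal current vanishes at

$$
f_{\rm stall}=\frac{E(T_h-T_c)+T_c\Delta\mu}{2T_h+T_c}. \tag{13}
$$

The stall force of Ref. [4], its chemical leverage, and its compensation point $\Delta\mu=3E/2$ therefore carry over to the optimal network.

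### A. Gain over the unicyclic engine

Put $a=e^{-x_1}$, $b=e^{-x_2}$, and $c=e^{x_3}$. For $a,b,c\le1$, the three-state current is [4]

$$
J_3=\Gamma\,\frac{ab-c}{ab+2a+b+bc+2+2c}.
$$

Take the high-barrier limit $a,b\to0$ at fixed $\mathcal A=\ln(ab/c)>0$. Then $J_3\sim\Gamma c(e^{\mathcal A}-1)/2$.

In Eq. (8), $\rho_1$ and $\rho_2$ are negligible compared with $\rho_3\sim1/c$. The minimum therefore places all the affinity on step 3, and $J_{\rm opt}\sim Kc(e^{\mathcal A}-1)$. With the same budget $K=2\Gamma$,

$$
J_{\rm opt}/J_3\to4. \tag{14}
$$

The work, heat, and fuel per cycle are unchanged.

For longer cycles the gain can be exponential. Suppose that near stall a ring climbs $m$ steps of reduced heat $x$ and then descends them. Its top state has probability at most $e^{-mx}$, so $J/\mathcal A\le\Gamma e^{-mx}$ to leading order. Equation (12) instead gives $J_{\rm opt}/\mathcal A\simeq K/[4m^2(1+e^x)]$.

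### B. Chemical acceleration, kinetic ceiling, and optimal load

Suppose all $\nu_k\ge0$ and at least one is positive. Increase $\Delta\mu$ while holding the minimizing $z_k$ fixed. The constraint in Eq. (8) is preserved, and the cost of each fueled step strictly decreases. Hence $J_{\rm opt}$ increases strictly with $\Delta\mu$.

The increase is bounded. Equation (7) gives $C>1+e^{-z}\ge2-z$. Orient every link along its current and use Eq. (6). In any network,

$$
\sum_e|J_e|<K/2. \tag{15}
$$

For steps $|d_e|\le1$, the velocity is thus below $K/2$. A uniform ring fueled on every link approaches this value as $\Delta\mu\to\infty$.

Finally, $\ln\sum_kn_kC(x_k,\sigma_k)$ is jointly convex, and minimization under a linear constraint preserves convexity. Since the $x_k$ are affine in the load, the fuel free energy, and the energies, $\ln J_{\rm opt}$ is concave in all these variables together. In particular, $\ln(fJ_{\rm opt})$ is strictly concave on $0<f<f_{\rm stall}$. The maximum-power load is unique at any driving.

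## V. Maximum power over all networks

We now also vary the energies, the displacements, and the load. Only $K$, the bath temperatures $T_\alpha$, and the fuel supply are fixed. A jump coupled to bath $\alpha$ may involve at most $\nu_\alpha$ fuel molecules, and we write $\mu_\alpha=\nu_\alpha\Delta\mu\ge0$. We assume that some $\mu_\alpha$ is positive or that two temperatures differ.

### A. Exact variational formula

Orient each link along its current. By Eqs. (1) and (6), the power $P=fV$ satisfies, for every $\tau>0$,

$$
P=\sum_eJ_e\,(\nu_e\Delta\mu+T_ex_e-\tau z_e).
$$

Define

$$
G(\tau)=\max_{\alpha,\,x,\,\sigma>0}\ \frac{\mu_\alpha+T_\alpha x-\tau(x+\sigma)}{C(x,\sigma)}. \tag{16}
$$

Appendix A shows that this maximum exists and is positive. Since $\sum_eJ_eC_e\le K$, every network obeys $P\le KG(\tau)$. We claim that the best of these bounds is exact:

$$
\boxed{\sup P=K\min_{\tau>0}G(\tau).} \tag{17}
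$$

Write $\phi=1/(e^\sigma-1)$. At a maximizer in Eq. (16), variation of $\sigma$ gives

$$
\tau=G\rho\,\phi(1+\phi). \tag{18}
$$

If $x<0$, then $C=1+\rho\phi$, and variation of $x$ gives

$$
\tau-T_\alpha=Ge^{-x}\phi>0,\qquad\text{hence}\qquad T_\alpha=G\phi\,C. \tag{19}
$$

The function $G$ is a maximum of affine functions of $\tau$, so it is convex. By Danskin's theorem [16], its one-sided derivatives are the extreme values of the slope $-z/C$ among the maximizers.

For $\tau\le T_c$, Eq. (19) excludes $x<0$. All maximizers then have $z>0$, and $G$ is strictly decreasing. Fixing any point with $z<0$ shows that $G\to\infty$ as $\tau\to\infty$. The minimum is therefore reached at some $\tau_*>T_c$.

At $\tau_*$ there is either a maximizer with $z=0$, or a pair of maximizers with opposite signs of $z$. In both cases we can give them positive currents satisfying

$$
\sum_kJ_kz_k=0,\qquad\sum_kJ_kC_k=K.
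$$

These currents deliver the power $KG(\tau_*)$.

It remains to realize this design. In the two-link case, perturb the parameters slightly so that the ratio of the $z_k$ is rational. Choose positive integers with $\sum_kn_kz_k=0$, and set

$$
d_k=1,\qquad f=\frac{\sum_kn_k(T_kx_k+\mu_k)}{\sum_kn_k},\qquad\Delta\varepsilon_k=T_kx_k+\mu_k-f. \tag{20}
$$

Then Eq. (1) holds and $\sum_kn_k\Delta\varepsilon_k=0$. The networks of Sec. III C approach the stated power, which proves Eq. (17). Two kinds of link suffice for any number of baths.

### B. Efficiency at maximum power

The exergy efficiency of Ref. [4] can be written as $\eta_x=P/(P+T_c\dot S)$. We evaluate it for the optimal design just constructed.

For a link with $x<0$, Eq. (19) gives

$$
T_c\sigma\le T_\alpha\sigma=GC\,\frac{\sigma}{e^\sigma-1}<GC.
$$

For a link with $x\ge0$, we have $C=e^x+\rho\phi\ge\rho(\phi+\tfrac12)$. Equation (18) and $\tau_*>T_c$ then give

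$$
T_c\sigma<\tau_*\sigma\le GC\,\frac{\sigma\phi(1+\phi)}{\phi+1/2}=GC\,\frac{\sigma}{\sinh\sigma}<GC.
$$

Multiplying by the currents and adding yields $T_c\dot S<GK=P$. Therefore

$$
\boxed{\eta_{x,\rm mp}>\tfrac12} \tag{21}
$$

for all temperatures and fuel strengths. For a two-bath engine without fuel, this reads $\eta_{\rm mp}>\eta_C/2$.

### C. Temperature-neutral maximum power

Take two baths with $\nu_c=1$, $\nu_h\le1$, and $\Delta\mu>0$. Define

$$
\sigma_0+e^{\sigma_0}-1=\frac{\Delta\mu}{T_c},\qquad G_0=T_c(\cosh\sigma_0-1),\qquad \tau_0=\frac{T_c}{2}(1+e^{\sigma_0}).
$$

The function

$$
F(x,\sigma)=G_0C(x,\sigma)+\tau_0(x+\sigma)-T_cx-\Delta\mu
$$

is convex. At $(x,\sigma)=(-\sigma_0,\sigma_0)$ we have $C=2(1+\phi)$ and $G_0=T_c/[2\phi(1+\phi)]$. Substitution shows that $F=0$ there and that Eqs. (18) and (19) hold, so the gradient of $F$ also vanishes. Hence $F\ge0$ everywhere, and cold links contribute exactly $G_0$ to $G(\tau_0)$.

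This point has $z=0$, so it gives $G(\tau)\ge G_0$ for every $\tau$. Equality makes it a maximizer, and Eq. (18) then forces $\tau=\tau_0$. Consequently $\min G=G_0$ exactly when no hot link exceeds $G_0$ at $\tau_0$.

For $x\le0$, the hot numerator in Eq. (16) is no larger than the cold one. For $x>0$, the condition can be solved for $T_h$. We obtain

$$
\boxed{\sup P=KT_c(\cosh\sigma_0-1)\iff T_h\le T_*,} \tag{22}
$$

where

$$
T_*=\inf_{x>0,\ \sigma>0}\frac{G_0C(x,\sigma)+\tau_0(x+\sigma)-\mu_h}{x}.
$$

For $x>0$, we have $C(x,\sigma)-C(0,\sigma)=(e^x-1)(1+\phi)\ge x$. Together with $F(0,\sigma)\ge0$, this gives

$$
T_*\ge\tau_0+G_0>T_c.
$$

The hot bath thus adds no power over a whole interval of temperatures, whatever the network. Above $T_*$ it strictly increases the maximum power.

Below the threshold, the optimum is attained by a uniform cold ring, the familiar one-step motor [5,6]. Its efficiency is $(e^{\sigma_0}-1)/(\sigma_0+e^{\sigma_0}-1)$. This tends to $1/2$ as $\Delta\mu\to0$, so the constant in Eq. (21) cannot be raised.

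## VI. Exact power–efficiency frontier

Consider two baths without fuel, and fix the efficiency $\eta=P/\dot Q_h\in(0,\eta_C)$ with $P>0$. Orient each link along its current. Let $j_\alpha$ be the sum of the currents on the links of bath $\alpha$, and let bars denote current-weighted means over these links. Equation (6) and the convexity of $C$ give

$$
j_h\bar z_h+j_c\bar z_c=0,\qquad \sum_\alpha j_\alpha C(\bar x_\alpha,\bar\sigma_\alpha)\le K. \tag{23}
$$

Since $\dot Q_h=T_hj_h\bar x_h>0$, the entropy flow $s=j_h\bar z_h$ is positive. Put

$$
r_h=\frac{\bar\sigma_h}{\bar z_h}\in(0,1),\qquad r_c=\frac{\bar\sigma_c}{|\bar z_c|}>0.
$$

The absorbed and rejected heat currents are $T_h(1-r_h)s$ and $T_c(1+r_c)s$. The efficiency therefore fixes

$$
\frac{1+r_c}{1-r_h}=\chi\equiv\frac{(1-\eta)T_h}{T_c}. \tag{24}
$$

By Eq. (7), the budget in Eq. (23) implies $s\,[R_h(r_h)+R_c(r_c)]\le K$, where

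$$
R_h(r)=\min_{z>0}\frac{1+e^z}{z(e^{rz}-1)},\qquad R_c(r)=\min_{y>0}\frac{1+e^y}{y(1-e^{-ry})}. \tag{25}
$$

Conversely, fix $r_h$ and $r_c$. Choose $z$ and $y$ close to these minimizers and with a rational ratio. Take a hot kind with $(x,\sigma)=((1-r_h)z,\ r_hz)$ and a cold kind with $(x,\sigma)=(-(1+r_c)y,\ r_cy)$. Equation (20) and Sec. III C produce networks with efficiency exactly $\eta$ that approach equality. Hence

$$
\boxed{P_{\max}(\eta)=KT_h\,\eta\ \sup_{r_h,r_c}\frac{1-r_h}{R_h(r_h)+R_c(r_c)},} \tag{26}
$$

where the supremum runs over the line (24).

### A. Closed-form bound

Because $t^2e^{-t}\le4/e^2$, integration gives

$$
e^{-t_1}-e^{-t_2}\le\frac4{e^2}\Big(\frac1{t_1}-\frac1{t_2}\Big)\qquad(0<t_1<t_2).
$$

Drop the $1$ from the numerators in Eq. (25). Apply this inequality with $(t_1,t_2)=((1-r)z,z)$ and $(y,(1+r)y)$. The result is

$$
R_h(r)\ge\frac{e^2}{4}\frac{1-r}{r},\qquad R_c(r)\ge\frac{e^2}{4}\frac{1+r}{r}.
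$$

Equation (24) is equivalent to $\chi r_h+r_c=\chi-1$. Therefore

$$
\frac{R_h+R_c}{1-r_h}\ge\frac{e^2\chi}{4}\Big(\frac1{\chi r_h}+\frac1{r_c}\Big)\ge\frac{e^2\chi}{\chi-1}.
$$

Inserting this in Eq. (26), and then maximizing over $\eta$, gives

$$
\boxed{P\le\frac{KT_h}{e^2}\,\frac{\eta(\eta_C-\eta)}{1-\eta}\le\frac K{e^2}\left(\sqrt{T_h}-\sqrt{T_c}\right)^2.} \tag{27}
$$

No network obeying Eq. (4) can outperform a Curzon–Ahlborn engine [17] of effective thermal conductance $K/e^2$.

### B. Approach to Carnot efficiency

Appendix B shows that, as $\eta\to\eta_C$,

$$
P_{\max}(\eta)\sim\frac{\theta KT_h}{4}\,\frac{\eta(\eta_C-\eta)}{1-\eta},\qquad \theta=\max_{z>0}\frac{z^2}{1+e^z}\approx0.483. \tag{28}
$$

The exact constant near Carnot efficiency is $\theta/4\approx0.121$. The constant valid at all efficiencies in Eq. (27) is $e^{-2}\approx0.135$.

## VII. Multicyclic stall on a fixed network

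The stall force (13) relies on fixed proportions of the three kinds. For example, take $\mathbf n=(2-m,m,1)$, where a negative entry denotes reversed steps. This cycle also advances three spacings, and its affinity is

$$
\mathcal A=m\Big[E\Big(\frac1{T_c}-\frac1{T_h}\Big)+\frac{\Delta\mu}{T_h}\Big]+\frac{f}{T_c}(m\eta_C-3).
$$

For $m\ge3/\eta_C$, it runs forward against every load. We therefore determine when a network has a stall load set by thermodynamics alone.

Fix the graph and its link kinds, and vary the positive attempt frequencies. Call a simple cycle $\gamma$ *productive* if its displacement $d_\gamma$ is nonzero, and orient it so that $d_\gamma>0$.

Hill's formula [1,2] expresses the stationary currents as a sum of simple-cycle fluxes:

$$
J_\gamma=\frac{\omega_\gamma(\Pi_\gamma^+-\Pi_\gamma^-)}{D},\qquad V=\sum_\gamma d_\gamma J_\gamma. \tag{29}
$$

Here $\Pi^\pm_\gamma$ are the forward and backward rate products, $\omega_\gamma>0$ is the total weight of the spanning forests directed into $\gamma$, and $D>0$ is the total weight of the rooted spanning trees. Thus $J_\gamma$ has the sign of the affinity $\mathcal A_\gamma$.

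### A. Exact stall window

Multiply every attempt frequency off a chosen productive cycle $\gamma$ by $\epsilon$. With $M$ states, its contribution to $DV$ is of order $\epsilon^{M-|\gamma|}$ when $\mathcal A_\gamma\ne0$.

Each term belonging to another cycle uses $M$ distinct links and omits at least one link of $\gamma$. It is therefore of higher order. For small $\epsilon$, the velocity has the sign of $\mathcal A_\gamma$.

By continuity and Eq. (29), *a load stalls the network for some kinetics if and only if the productive affinities either all vanish or include both signs.*

Suppose each productive affinity decreases strictly with $f$, and call its zero $f_\gamma$. The possible stall loads then fill exactly the interval

$$
\min_\gamma f_\gamma<f<\max_\gamma f_\gamma, \tag{30}
$$

which is replaced by a single point if all the $f_\gamma$ coincide.

### B. Kinetics-independent and temperature-neutral stall

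Decompose the graph into blocks, its maximal connected subgraphs without an articulation state. Call a block productive if it contains a productive cycle. We prove that

$$
\boxed{\begin{gathered}V=0\text{ on an open set of attempt frequencies}\\ \iff\ \mathcal A_\gamma=0\text{ for every cycle of every productive block.}\end{gathered}} \tag{31}
$$

The velocity is a rational function of the attempt frequencies. If it vanishes on an open set, it vanishes identically, and Sec. VII A forces all productive affinities to vanish. Appendix C shows that every other cycle of a productive block is a difference of two productive cycles. Its affinity therefore vanishes too. The converse follows from Eq. (29).

At such a stall, all currents in the productive blocks are zero. Any dissipation occurs in nonproductive blocks attached through articulation states. The figure-eight network of Ref. [4] is thus an instance of the only possible mechanism.

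Now require $V=0$ on an open set of attempt frequencies and bath temperatures. If $q_{\alpha,\gamma}$ is the heat absorbed from bath $\alpha$ around $\gamma$, then $\mathcal A_\gamma=-\sum_\alpha q_{\alpha,\gamma}/T_\alpha$. By Eq. (31), the requirement holds exactly when

$$
\boxed{q_{\alpha,\gamma}=0\quad\text{for every bath and every cycle of every productive block.}} \tag{32}
$$

For the three-state ring, this gives $E+f-\Delta\mu=0$ and $E-2f=0$. These equations recover the compensation point $\Delta\mu=3E/2$, $f=E/2$.

## VIII. Relation to earlier bounds and optimizations

Several ingredients used here are known. The log-sum step is the standard coarse-graining bound on entropy production [18]. A convex cost containing $1/(1-e^{-\sigma})$ appears in enzyme-cost minimization [19], and the uneven allocation of dissipation along a cycle was studied in Ref. [7]. Minimum dissipation under kinetic constraints on a given graph is treated in Refs. [20–22]. Competition between cycles at stall underlies the kinesin network of Ref. [23], and Sec. VII rests on Hill's formula.

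The new element is the matching of the bound by the layered networks of Sec. III C. It turns the inequalities into an exact description of all engines with a given budget. Equation (26) plays the role for Metropolis networks that the frontier of Ref. [24] plays for scattering thermoelectrics. Unlike the relations of Refs. [10,11], it requires no knowledge of the energy jumps, occupations, or fluctuations. No smaller bound in the variables $K,T_h,T_c,\eta$ can hold for all networks.

## IX. Discussion

First, the upper bounds of Secs. V and VI also hold for time-periodic engines that obey Eq. (4) at every instant. The sum $\sum_eJ_ez_e$ is the time derivative of the Shannon entropy and averages to zero over a period. The output work again equals the absorbed heat plus the consumed chemical free energy. Periodic control therefore cannot exceed the autonomous optimum.

Second, Eq. (27) limits collective enhancement. If each of $N$ interacting units attempts moves at total rate at most $\Gamma$, then $K=N\Gamma$. The power per unit is bounded independently of the interactions and vanishes at Carnot efficiency. This settles the question raised in Ref. [14] for symmetric-proposal dynamics. The degenerate engine of that work is consistent with the bound, because the total attempt frequency of its low-energy state grows with the degeneracy ratio.

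Third, the optima are generally suprema, approached as the layers grow. Equation (10) bounds the finite-size loss by a term of order $1/L$. We have not determined the optimum at a prescribed number of states.

Finally, the proof of Eq. (9) uses only the first form of $C$ and the relation $u/w=e^{-x}$. It therefore applies to other acceptance rules, such as Glauber's. The explicit constants in Secs. IV–VI are specific to Eq. (3).

## X. Conclusion

The stationary currents of chemo–thermal Metropolis networks are characterized, up to limits, by

$$
\mathbf J\in\mathcal L,\qquad\mathcal K(\mathbf J)\le K.
$$

This condition yields the optimal current of every prescribed cycle. Combined with a one-dimensional minimization, it gives the maximum power $K\min_\tau G(\tau)$, the range in which that power is independent of the hot bath, and the exact power–efficiency frontier. On a fixed graph, kinetics-independent stall is equivalent to detailed balance in the productive blocks, and temperature-neutral stall further requires every cycle in those blocks to exchange no net heat with any bath.

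## Appendix A: Existence of the maximizers

The numerator in Eq. (16) is $h=\mu_\alpha+(T_\alpha-\tau)x-\tau\sigma$. It is positive somewhere if $\mu_\alpha>0$ or $T_\alpha\ne\tau$, and our assumptions ensure this for at least one bath.

Consider the set where $h/C\ge c_0$ for a fixed $c_0>0$. Equation (7) gives

$$
C\ge\max\{e^x,\ e^{-z},\ 1/\sigma\},\qquad h\le\mu_\alpha+T_\alpha\max\{x,0\}+\tau\max\{-z,0\}.
$$

Exponential growth dominates linear growth, so on this set $x$ is bounded above and $z$ is bounded below. Then $h$ is bounded, and $\sigma$ is bounded away from zero.

The inequality $\tau z<\mu_\alpha+T_\alpha x$ also bounds $z$ above and $x$ below. The set is therefore compact, uniformly for $\tau$ in compact subintervals of $(0,\infty)$. This proves that the maximum exists and justifies the use of Danskin's theorem.

## Appendix B: The frontier near Carnot efficiency

Use $t\le e^t-1\le te^t$ and $te^{-t}\le1-e^{-t}\le t$ in Eq. (25). They give

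$$
\min_{z>0}\frac{(1+e^z)e^{-rz}}{z^2}\le rR_h(r)\le\frac1\theta\le rR_c(r)\le\min_{y>0}\frac{(1+e^y)e^{ry}}{y^2}.
$$

For $r\le1/2$, the outer minima lie in a fixed compact interval. Both therefore tend to $1/\theta$ as $r\to0$.

As $\eta\to\eta_C$, we have $\chi\to1$. Equation (24) then forces $r_h,r_c\to0$ with $r_h+r_c\sim\chi-1$. The minimum of $R_h+R_c$ is asymptotic to $4/[\theta(\chi-1)]$. Since $1-1/\chi=(\eta_C-\eta)/(1-\eta)$, Eq. (28) follows.

## Appendix C: Cycles in a productive block

Let $\gamma_0$ be a cycle of zero displacement in a productive block. The block can be built from $\gamma_0$ by successively adding ears, which are paths with distinct endpoints in the part already built [25].

Let $H$ be the last stage at which every cycle has zero displacement, and let $Q$ be the next ear. All paths in $H$ between the ends of $Q$ have the same displacement. Hence all cycles formed from $Q$ and such a path have the same displacement, which is nonzero by the choice of $H$.

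The graph $H$ has no articulation state. By Menger's theorem [25], it contains two disjoint paths, possibly of zero length, from the ends of $Q$ to distinct states of $\gamma_0$, meeting $\gamma_0$ only there. The two arcs of $\gamma_0$ complete these paths and $Q$ to two productive cycles. Their difference is $\pm\gamma_0$.
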